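\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cc}{\mathfrak{c}}
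\newcommand{\flag}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\begin{document}
\title[Overcomplete sets and monolithic dual balls]{Overcomplete sets\\ and monolithic dual balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Overcomplete set, monolithic compact space, Martin's axiom, continuum hypothesis}
\subjclass[2020]{46B26, 03E35 (primary), and 46B20, 54D30 (secondary).}

\begin{abstract}
We prove that, consistently with Martin's axiom, a Banach space of density $\omega_1$ contains an overcomplete set if and only if its dual ball is weak$^*$ monolithic. We also give a general existence theorem in ZFC, which applies to $C(K)$ for every scattered monolithic compact space $K$ of weight $\omega_1$. Under the continuum hypothesis the characterisation fails in both directions. As a consequence, ZFC does not decide whether, in density $\omega_1$, the existence of overcomplete sets is preserved by direct sums or by subspaces.
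\end{abstract}
\maketitle

\section{Introduction}
The theory of overcomplete sets goes back to an observation of Klee \cite{Klee}. Let $(v_j)_{j<\omega}$ be a bounded, linearly dense sequence in a Banach space, and consider the curve
$$\lambda\mapsto v_0+\lambda v_1+\lambda^2v_2+\cdots\qquad(0<\lambda\leq 1/2).$$
Composing it with a non-zero functional gives the restriction of a non-zero analytic function on $(-1,1)$. The curve therefore meets each hyperplane only finitely many times, and any infinitely many of its points are linearly dense. Russo and Somaglia \cite{RS} carried this phenomenon over to non-separable spaces, through the following notion.

\begin{definition}[\cite{RS}]
A subset $S$ of a Banach space $X$ is \emph{overcomplete} if $|S|=\dens X$ and all subsets of $S$ of cardinality $|S|$ are linearly dense in $X$.
\end{definition}

The basic problem is to determine which spaces contain such a set. Russo and Somaglia showed that $\ell_1(\omega_1)$ does not, while, under CH, every $X$ with $\dens X=\dens X^*=\omega_1$ does. Koszmider \cite{Kos} obtained the first non-separable examples in ZFC, among them the WLD spaces of density $\omega_1$ and $C([0,\omega_1])$. He also found a topological obstruction. Under MA$+\neg$CH, a space of density $\omega_1$ can contain an overcomplete set only if its dual ball is \emph{monolithic}, that is, only if the weak$^*$ closure of each countable subset of $B_{X^*}$ is metrisable. Larger densities are studied in \cite{GK,Kos,RS}. Here we concentrate on density $\omega_1$, where all the non-separable examples of those papers are found.\smallskip

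These results leave a wide gap. The existence proofs require either that $X$ have few functionals, or that it have a generating set on which all functionals (up to a finite-dimensional space) are countably supported. Monolithicity provides neither. Our main result closes the gap in the standard model of Martin's axiom with $\cc=\omega_3$. As far as we know, it is the first characterisation, in any model of set theory, of the spaces of density $\omega_1$ that contain overcomplete sets.

\begin{theoremA}
It is consistent with {\rm ZFC+MA} that the following are equivalent for every Banach space $X$ of density $\omega_1$:
\begin{enumerate}[\rm(i)]
\item $X$ contains an overcomplete set;
\item $(B_{X^*},w^*)$ is monolithic;
\item every bounded operator from $X$ to $\ell_\infty$ has separable range.
\end{enumerate}
\end{theoremA}

The new implication is (ii)$\Rightarrow$(i), and no large cardinal is needed. For Asplund spaces, and for spaces whose dual ball has countable tightness, the equivalence follows from MA$+\neg$CH alone (Corollary \ref{C: MA}).

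The proof has two parts. In Section \ref{S: existence} we take $\omega_1$ Klee curves and pick one point on each. We choose the parameters so that, from the point of view of any single functional, the curves differ by amounts that are smaller than every power of the distance between the parameters. Klee's argument survives such perturbations, and Martin's axiom provides the parameters whenever $B_{X^*}$ is covered by fewer than $\cc$ metrisable compacta. In Section \ref{S: model} we prove that, in our model, every compact space of weight $\omega_1$ is covered by fewer than $\cc$ separable closed sets.\smallskip

If the metrisable compacta come from separable quotients of $X$, no additional axiom is necessary.

\begin{theoremB}
Let $X$ be a non-separable Banach space. Assume that there is a decreasing family $(Z_\gamma)_{\gamma<\omega_1}$ of closed subspaces of $X$ such that each $X/Z_\gamma$ is separable and each functional in $X^*$ vanishes on some $Z_\gamma$. Then $X$ contains an overcomplete set.
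\end{theoremB}

This contains the non-separable ZFC examples of \cite{Kos}. It also applies to $C(K)$ for all scattered monolithic compacta $K$ of weight $\omega_1$. By Koszmider's obstruction, under MA$+\neg$CH no other scattered compactum of that weight has the same property.\smallskip

Theorem A cannot be a theorem of ZFC. Under CH, the implication (i)$\Rightarrow$(ii) fails for $C(K)$, when $K$ is a separable scattered compactum of weight $\omega_1$ \cite{Kos,RS}. In Section \ref{S: CH} we show that the converse implication fails as well, and that the two simplest permanence properties implied by Theorem A fail with it.

\begin{theoremC}[CH]
There are Banach spaces $X_1,X_2,Z$ of density $\omega_1$, each containing an overcomplete set, such that $X_1\oplus X_2$ embeds into $Z$, has monolithic dual ball, and contains no overcomplete set.
\end{theoremC}

We have not been able to settle the following two questions.

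\begin{problem}
\begin{enumerate}[\rm(i)]
\item Does the equivalence in Theorem A follow from the Proper Forcing Axiom?
\item Is it provable in ZFC that every Asplund space of density $\omega_1$ with monolithic dual ball contains an overcomplete set?
\end{enumerate}
\end{problem}

\section{Preliminaries}
Banach spaces are real, compact spaces are Hausdorff, and dual balls carry the weak$^*$ topology. A \emph{hyperplane} is the kernel of a non-zero element of $X^*$. If $\dens X=\omega_1$, a subset of $X$ of cardinality $\omega_1$ is overcomplete exactly when it meets every hyperplane in a countable set. We write $\ell_1(X)$ for the Banach space of absolutely summable sequences $v=(v(j))_{j<\omega}$ in $X$.

We call a compact space \emph{monolithic} if its separable closed subspaces are metrisable. For spaces of weight $\omega_1$ this agrees with the usual definition. The next fact is well known, and gives the equivalence of (ii) and (iii) in Theorem A.

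\begin{fact}\label{F: monolithic}
$B_{X^*}$ is monolithic if and only if every bounded operator $T\colon X\to\ell_\infty$ has separable range. In particular, this property passes to subspaces, quotients, and finite direct sums.
\end{fact}

\begin{proof}
Operators of norm at most one have the form $Tx=(f_n(x))_{n<\omega}$, with $f_n\in B_{X^*}$. If $L$ is the closure of $\{f_n\colon n<\omega\}$, then $\|Tx\|=\|x\flag_L\|_{C(L)}$. If $L$ is metrisable, $C(L)$ is separable, and so is $T(X)$. If $T(X)$ is separable, countably many elements of $X$ separate the points of $L$, so $L$ is metrisable. The last assertion follows, using the injectivity of $\ell_\infty$ in the case of subspaces.
\end{proof}

The implication (i)$\Rightarrow$(ii) in Theorem A is the following result.

\begin{theorem}[Koszmider, \cite{Kos}]\label{T: Koszmider}
Assume {\rm MA$+\neg$CH}. If $\dens X=\omega_1$ and $B_{X^*}$ is not monolithic, then $X$ contains no overcomplete set.
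\end{theorem}

For set theory and forcing we refer to \cite{Jech}. We use two standard facts about MA$(\omega_1)$, that is, Martin's axiom for $\omega_1$ dense sets (see \cite{Fremlin,Jech}). First, it is equivalent to its restriction to posets of cardinality at most $\omega_1$. Second, it implies that every ccc poset of cardinality at most $\omega_1$ is \emph{$\sigma$-centred}. This means that the poset is a countable union of sets all of whose finite subsets have lower bounds in the poset.

\section{Existence results}\label{S: existence}
Both existence theorems of this section rest on a perturbed form of Klee's argument. The admissible perturbations are described by the next definition.

\begin{definition}
Let $(\lambda_\alpha)_{\alpha<\omega_1}$ be distinct points of $(0,1)$. A pseudometric $d$ on $\omega_1$ is \emph{flat} with respect to $(\lambda_\alpha)$ if, for every $n<\omega$, the set $\omega_1$ is a countable union of sets $A$ such that
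\begin{equation}\label{Eq: flat}
d(\alpha,\beta)\leq|\lambda_\alpha-\lambda_\beta|^n\qquad(\alpha,\beta\in A).
\end{equation}
\end{definition}

\begin{lemma}\label{L: Klee}
Let $\dens X=\omega_1$, let $(v_\alpha)_{\alpha<\omega_1}\subseteq\ell_1(X)$, and let $(\lambda_\alpha)_{\alpha<\omega_1}$ be distinct points of $(0,1)$. Assume that, for every non-zero $f\in B_{X^*}$,
\begin{enumerate}[\rm(i)]
\item the sequence $(f(v_\alpha(j)))_{j<\omega}$ is non-zero for all but countably many $\alpha$;
\item the pseudometric $d_f(\alpha,\beta):=\sum_j|f(v_\alpha(j)-v_\beta(j))|$ is flat with respect to $(\lambda_\alpha)$.
\end{enumerate}
Then the vectors $x_\alpha:=\sum_j\lambda_\alpha^jv_\alpha(j)$, $\alpha<\omega_1$, form an overcomplete set in $X$.
\end{lemma}

\begin{proof}
It suffices to show that a non-zero $f\in B_{X^*}$ vanishes at $x_\alpha$ for only countably many $\alpha$. Indeed, countable subsets of $X$ lie in hyperplanes, so this also shows that the set $\{x_\alpha\colon\alpha<\omega_1\}$ is uncountable.

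Suppose that $f(x_\alpha)=0$ for all $\alpha$ in an uncountable set $A$, and put
$$F_\alpha(\lambda):=\sum_{j<\omega}f(v_\alpha(j))\lambda^j\qquad(|\lambda|<1).$$
By (i), we may assume that none of the analytic functions $F_\alpha$, $\alpha\in A$, is identically zero. Then $\lambda_\alpha$ is a zero of finite order of $F_\alpha$. Hence there is an integer $n\geq1$ such that, for $\lambda\in(0,1)$,
$$|F_\alpha(\lambda)|>|\lambda-\lambda_\alpha|^n\qquad\text{whenever }0<|\lambda-\lambda_\alpha|<1/n.$$
Passing to an uncountable subset of $A$, we may assume that $n$ does not depend on $\alpha$. By (ii), we may also assume that \eqref{Eq: flat} holds for $d_f$ and this $n$. Choose distinct $\alpha,\beta\in A$ with $|\lambda_\alpha-\lambda_\beta|<1/n$. As $F_\beta(\lambda_\beta)=0$, we get
$$|\lambda_\beta-\lambda_\alpha|^n<|F_\alpha(\lambda_\beta)|=|F_\alpha(\lambda_\beta)-F_\beta(\lambda_\beta)|\leq d_f(\alpha,\beta)\leq|\lambda_\beta-\lambda_\alpha|^n,$$
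which is absurd.
\end{proof}

\subsection{Existence under Martin's axiom}
Here we fix the vectors $v_\alpha$ first, and then adapt the parameters $\lambda_\alpha$ to them.

\begin{theorem}[MA$+\neg$CH]\label{T: MA}
Let $X$ be a Banach space of density $\omega_1$. If $B_{X^*}$ is the union of fewer than $\cc$ metrisable compact sets, then $X$ contains an overcomplete set.
\end{theorem}

Together with Theorem \ref{T: Koszmider}, this already gives the characterisation for large classes of spaces. The first case below includes all Asplund spaces of density $\omega_1$.

\begin{corollary}[MA$+\neg$CH]\label{C: MA}
Let $\dens X=\omega_1$, and assume that $\dens X^*=\omega_1$ or that $B_{X^*}$ has countable tightness. Then $X$ contains an overcomplete set if and only if $B_{X^*}$ is monolithic.
\end{corollary}

\begin{proof}
Choose $\{f_\xi\colon\xi<\omega_1\}\subseteq B_{X^*}$ norm dense in the first case, and weak$^*$ dense in the second. In both cases, the weak$^*$ closures of the sets $\{f_\xi\colon\xi<\gamma\}$, $\gamma<\omega_1$, cover $B_{X^*}$. If $B_{X^*}$ is monolithic they are metrisable, and Theorem \ref{T: MA} applies. The converse is Theorem \ref{T: Koszmider}.
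\end{proof}

The parameters are supplied by the next lemma. Its proof uses finite conditions of the kind employed to force smoothness properties on sets of reals of cardinality $\omega_1$ (see, \emph{e.g.}, \cite{Kunen}).

\begin{lemma}[MA$+\neg$CH]\label{L: flat}
Let $\mathcal D$ be a non-empty family of fewer than $\cc$ separable pseudometrics on $\omega_1$. There are distinct points $(\lambda_\alpha)_{\alpha<\omega_1}$ in $(0,1)$ with respect to which every member of $\mathcal D$ is flat.
\end{lemma}

\begin{proof}
Let $\mathbb Q$ be the set of triples $p=(F,I,c)$ such that:
\begin{enumerate}[\rm(a)]
\item $F$ is a finite subset of $\omega_1$;
\item $I(\alpha)$, for $\alpha\in F$, are pairwise disjoint, non-degenerate closed subintervals of $(0,1)$ with rational endpoints;
\item $c$ is a finite partial function from $\mathcal D\times\omega\times F$ to $\omega$;
\item if $\alpha\neq\beta$, and $c(d,n,\alpha)$ and $c(d,n,\beta)$ are defined and equal, then
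$$d(\alpha,\beta)<\dist(I(\alpha),I(\beta))^n.$$
\end{enumerate}
Put $(F',I',c')\leq(F,I,c)$ if $F'\supseteq F$, $c'\supseteq c$, and $I'(\alpha)\subseteq I(\alpha)$ for $\alpha\in F$.

For each triple $(d,n,\alpha)$, the conditions with $(d,n,\alpha)\in\dom c$ form a dense set. Indeed, if necessary, we can give $\alpha$ an interval disjoint from the previous ones, and give $(d,n,\alpha)$ a value not used before.

\begin{claim}\label{Cl: ccc}
$\mathbb Q$ is ccc.
\end{claim}

\begin{proof}[Proof of Claim \ref{Cl: ccc}]
Let $p_\xi=(F_\xi,I_\xi,c_\xi)$, $\xi<\omega_1$, be conditions, and let $\mathcal D_\xi$ be the finite set of pseudometrics occurring in $\dom c_\xi$. Passing to an uncountable subfamily, we may assume the following.
\begin{enumerate}[\rm(1)]
\item The sets $F_\xi$ form a $\Delta$-system, and the sets $\mathcal D_\xi$ form a $\Delta$-system with root $\mathcal R$.
\item $F_\xi$ is enumerated injectively as $\{\alpha^i_\xi\colon i<k\}$, where $k$ does not depend on $\xi$. The elements of the root come first, always in the same order.
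\item The interval $I^i:=I_\xi(\alpha_\xi^i)$ does not depend on $\xi$. Neither does the partial function $(d,n,i)\mapsto c_\xi(d,n,\alpha^i_\xi)$ on $\mathcal R\times\omega\times k$.
\item There is $\e>0$, independent of $\xi$, such that the inequalities required of $p_\xi$ in (d) remain true when $\e$ is added to their left-hand sides. Moreover, $\e<(|I^i|/3)^n$ whenever $(d,n,\alpha_\xi^i)\in\dom c_\xi$, where $|I^i|$ is the length of $I^i$.
\end{enumerate}
The finitely many members of $\mathcal R$ are separable, so there are $\xi\neq\eta$ such that
\begin{equation}\label{Eq: close}
d(\alpha^i_\xi,\alpha^i_\eta)<\e\qquad(d\in\mathcal R,\ i<k).
\end{equation}
Let $F:=F_\xi\cup F_\eta$ and $c:=c_\xi\cup c_\eta$. By (1)--(3), $c$ is a function. Elements of the root keep their intervals. For every other $i$, give the left third of $I^i$ to $\alpha^i_\xi$ and the right third to $\alpha^i_\eta$.

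We check (d). It is preserved for two triples that both lie in $\dom c_\xi$, or both in $\dom c_\eta$. In the remaining case, $d\in\mathcal R$ and $c_\xi(d,n,\alpha^i_\xi)=c_\eta(d,n,\alpha^j_\eta)$, with $\alpha^i_\xi\neq\alpha^j_\eta$. If $i=j$, the two new intervals are at distance $|I^i|/3$, and (d) follows from \eqref{Eq: close} and (4). If $i\neq j$, then (3) gives $c_\xi(d,n,\alpha^i_\xi)=c_\xi(d,n,\alpha^j_\xi)$, and so
$$d(\alpha^i_\xi,\alpha^j_\eta)<d(\alpha^i_\xi,\alpha^j_\xi)+\e<\dist(I^i,I^j)^n.$$
Thus we have found a common extension of $p_\xi$ and $p_\eta$.
\end{proof}

By Martin's axiom, some filter in $\mathbb Q$ meets all the above dense sets, of which there are fewer than $\cc$. By compactness, the intervals assigned to a given $\alpha$ by the conditions in the filter have a common point $\lambda_\alpha$. These points are distinct by (b). The functions $c$ in the filter combine into a total function $C\colon\mathcal D\times\omega\times\omega_1\to\omega$. By (d), the fibres of $C(d,n,\cdot)$ satisfy \eqref{Eq: flat}.
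\end{proof}

\begin{proof}[Proof of Theorem \ref{T: MA}]
Let $\mathcal L$ be a cover of $B_{X^*}$ by fewer than $\cc$ non-empty metrisable compact subsets, and let $\{y_\xi\colon\xi<\omega_1\}$ be dense in $B_X$. For $\alpha<\omega_1$, choose a surjection $\pi_\alpha\colon\omega\to\alpha+1$ and put $v_\alpha(j):=2^{-j}y_{\pi_\alpha(j)}$. A non-zero functional is non-zero at some $y_\xi$, so condition (i) of Lemma \ref{L: Klee} holds.

For $L\in\mathcal L$, let
$$d_L(\alpha,\beta):=\sum_{j<\omega}\ \sup_{f\in L}|f(v_\alpha(j)-v_\beta(j))|.$$
This pseudometric is induced by a map from $\omega_1$ into $\ell_1(C(L))$, so it is separable. By Lemma \ref{L: flat}, there are parameters $(\lambda_\alpha)$ with respect to which all the $d_L$ are flat. Since $d_f\leq d_L$ for $f\in L$, condition (ii) of Lemma \ref{L: Klee} holds too.
\end{proof}

\subsection{Existence in ZFC}
We now reverse the roles of the two ingredients. The parameters will be arbitrary, and the $v_\alpha$ will be chosen so that each functional sees only countably many different curves. In \cite{Kos} this is achieved, in the presence of a countably supporting generating set, by means of coherent injections into $\omega$. We replace them with a construction modelled on that of an Aronszajn tree.

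\begin{proof}[Proof of Theorem B]
We may assume that $Z_0=X$. For each $\gamma$, fix a countable set $U_\gamma\subseteq X$ with dense image in $X/Z_\gamma$. A functional that vanishes on both $U_\gamma$ and $Z_\gamma$ is zero. Hence $\bigcup_\gamma U_\gamma$ is linearly dense, and $\dens X=\omega_1$.

Put $E:=\ell_1(X)$ and $E_\gamma:=\ell_1(Z_\gamma)$, so that $E/E_\gamma$ is separable. For $u\in X$ and $n\geq1$, consider the open set
$$G_\gamma(u,n):=\{v\in E\colon\dist(\rho\,v(j)-u,Z_\gamma)<1/n\text{ for some }j\geq n\text{ and some real }\rho\geq n\}.$$
We call $v$ \emph{$\gamma$-rich} if it belongs to all these sets. It is enough to test this for $u\in U_\gamma$. Adding an element of $E_\gamma$ does not affect $\gamma$-richness. Moreover, if $v$ is $\gamma$-rich, its terms span a dense subspace modulo $Z_\gamma$.

\begin{claim}\label{Cl: rich}
If $v$ is $\beta$-rich, then $v$ is in the closure of $G_\gamma(u,n)\cap(v+E_\beta)$, for all $\gamma$, $u$, and $n$.
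\end{claim}

\begin{proof}[Proof of Claim \ref{Cl: rich}]
Given $N\geq n$, choose $j\geq N$, $\rho\geq N$, and $z\in Z_\beta$ with $\|\rho\,v(j)-u-z\|<1/N$. Let $w$ be obtained from $v$ by replacing $v(j)$ with $v(j)-z/\rho$. Then $w\in G_\gamma(u,n)\cap(v+E_\beta)$, and
$$\|w-v\|=\|z\|/\rho\leq\|v(j)\|+(\|u\|+1)/N.$$
The right-hand side tends to $0$ as $N\to\infty$.
\end{proof}

By transfinite induction we construct non-empty countable sets $D_\gamma\subseteq E$, $\gamma<\omega_1$, such that the sets $R_\gamma:=D_\gamma+E_\gamma$ satisfy:
\begin{enumerate}[\rm(a)]
\item every element of $R_\gamma$ is $\gamma$-rich;
\item $R_\gamma\subseteq R_\beta$, whenever $\beta<\gamma$;
\item $R_\gamma\cap(v+E_\beta)$ is dense in $v+E_\beta$, whenever $\beta<\gamma$ and $v\in R_\beta$.
\end{enumerate}
Start with $D_0:=\{0\}$. Let $\gamma>0$, and assume that the earlier sets have been built. Let $\mathcal O$ consist of the preimages in $E$ of the members of a countable base of $E/E_\gamma$. Enumerate the sets $G_\gamma(u,n)$, for $u\in U_\gamma$ and $n\geq1$, as $(G_k)_{k<\omega}$.

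Consider a triple $(\beta,v,O)$, where $\beta<\gamma$, $v\in D_\beta$, and $O\in\mathcal O$ meets $v+E_\beta$. We shall find a $\gamma$-rich element
\begin{equation}\label{Eq: w}
w\in O\cap(v+E_\beta)\cap\bigcap_{\xi<\gamma}R_\xi.
\end{equation}
Choose ordinals $\beta=\beta_0\leq\beta_1\leq\cdots$ below $\gamma$ such that every $\xi<\gamma$ is at most some $\beta_k$. Put $O_0:=O$, and pick $w_0\in O\cap(v+E_\beta)$. Suppose that an open set $O_k$ and a point $w_k\in O_k\cap R_{\beta_k}$ have been chosen. By (a) and Claim \ref{Cl: rich}, the open set $O_k\cap G_k$ meets $w_k+E_{\beta_k}$. So we can pick
$$w_{k+1}\in O_k\cap G_k\cap(w_k+E_{\beta_k})\cap R_{\beta_{k+1}}.$$
This follows from (c) if $\beta_k<\beta_{k+1}$, and is immediate if $\beta_k=\beta_{k+1}$. Let $O_{k+1}$ be an open ball around $w_{k+1}$, of radius at most $2^{-k}$, whose closure lies in $O_k\cap G_k$.

The sequence $(w_k)$ converges to a point $w\in O\cap\bigcap_kG_k$, and this point is $\gamma$-rich. For each $k$, all the $w_l$ with $l\geq k$ lie in the closed set $w_k+E_{\beta_k}\subseteq R_{\beta_k}$, hence so does $w$. In view of (b), this proves \eqref{Eq: w}.

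Let $D_\gamma$ consist of one such $w$ for each of the countably many triples. Then (a) and (b) hold at $\gamma$. In (c) we may assume that $v\in D_\beta$. Let $B$ be an open ball meeting $v+E_\beta$. There is $O\in\mathcal O$ that meets $v+E_\beta$ and is contained in $B+E_\gamma$. The element $w$ chosen for $(\beta,v,O)$ satisfies $w-e\in B$ for some $e\in E_\gamma$, and $w-e\in R_\gamma\cap(v+E_\beta)$. This proves (c) and completes the construction.\smallskip

Finally, pick $v_\alpha\in D_\alpha$ and arbitrary distinct $\lambda_\alpha\in(0,1)$, for $\alpha<\omega_1$. Let $f\neq0$ vanish on $Z_\gamma$. For $\alpha\geq\gamma$ we have $v_\alpha\in R_\gamma$. By (a), the sequence $(f(v_\alpha(j)))_j$ is non-zero. It also equals $(f(v(j)))_j$ for some $v$ in the countable set $D_\gamma$. Thus $\omega_1$ is a countable union of sets on which $d_f$ vanishes, and Lemma \ref{L: Klee} applies.
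\end{proof}

\begin{corollary}
If $K$ is a scattered monolithic compact space of weight $\omega_1$, then $C(K)$ contains an overcomplete set.
\end{corollary}

\begin{proof}
Since $K$ is scattered, $|K|=\omega_1$ and every Radon measure on $K$ is carried by a countable set. Write $K=\{k_\xi\colon\xi<\omega_1\}$, and let $L_\gamma$ be the closure of $\{k_\xi\colon\xi\leq\gamma\}$, which is metrisable. Apply Theorem B to $Z_\gamma:=\{x\in C(K)\colon x\flag_{L_\gamma}=0\}$, noting that $C(K)/Z_\gamma$ is isometric to $C(L_\gamma)$.
\end{proof}

For example, this covers all intervals $[0,\eta]$ with $\omega_1\leq\eta<\omega_2$, and the ladder system compacta on $\omega_1$, such as the one used by Pol \cite{Pol}.

\begin{remark}
Suppose that a non-separable space $X$ has a linearly dense set $\{e_\xi\colon\xi<\omega_1\}$, and that the functionals countably supported on it form a subspace of finite codimension in $X^*$. Koszmider \cite{Kos} showed that some finite-codimensional subspace of $X$ then contains an overcomplete set. Theorem B shows that $X$ itself does. Indeed, let $h_1,\dots,h_n$ span a complement of the countably supported functionals, and take
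$$Z_\gamma:=\overline{\rm span}\{e_\xi\colon\xi\geq\gamma\}\cap\ker h_1\cap\dots\cap\ker h_n.$$
\end{remark}

\section{The characterisation}\label{S: model}
In this section we prove Theorem A. Start with a model of GCH, and perform the Solovay--Tennenbaum iteration \cite{ST} of length $\omega_3$. This is a finite support iteration of ccc posets of cardinality at most $\omega_2$. Let $W$ be the final model, and let $W_\alpha$ be the model obtained after $\alpha\leq\omega_3$ steps. All these models have the same cardinals and cofinalities. We need only the following standard properties (see \cite[Chapter 16]{Jech}).
\begin{enumerate}[\rm(W1)]
\item $W$ satisfies MA and $\cc=\omega_3$, and it is a ccc forcing extension of each $W_\alpha$.
\item For $\alpha<\omega_3$, at most $\omega_2$ subsets of $\omega_1$ belong to $W_\alpha$.
\item If $\alpha\leq\omega_3$ has cofinality at least $\omega_2$, every subset of $\omega_1$ in $W_\alpha$ belongs to $W_\beta$ for some $\beta<\alpha$.
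\end{enumerate}

The link with Theorem \ref{T: MA} is a purely topological property of $W$.

\begin{theorem}\label{T: cover}
In $W$, every compact space of weight $\omega_1$ is the union of at most $\omega_2$ separable closed subspaces.
\end{theorem}

We first record a routine reflection argument.

\begin{lemma}\label{L: reflection}
There are arbitrarily large $\alpha<\omega_3$ such that $W_\alpha$ satisfies {\rm MA}$(\omega_1)$.
\end{lemma}

\begin{proof}
By a \emph{task} we mean a poset whose underlying set is contained in $\omega_1$, together with an $\omega_1$-sequence of dense subsets. A \emph{solution} of the task is either an uncountable antichain or a filter meeting all the given sets. Tasks and solutions are coded by subsets of $\omega_1$. Being a solution is absolute between our models, and every task has a solution in $W$.

By (W2) and (W3), for each $\beta<\omega_3$ there is $h(\beta)<\omega_3$ such that all tasks in $W_\beta$ have solutions in $W_{h(\beta)}$. There are arbitrarily large $\alpha<\omega_3$ of cofinality $\omega_2$ that are closed under $h$. For such $\alpha$, (W3) shows that every task in $W_\alpha$ has a solution in $W_\alpha$. If the poset is ccc in $W_\alpha$, this solution is a filter.
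\end{proof}

\begin{proof}[Proof of Theorem \ref{T: cover}]
In $W$, let $K$ be a closed subset of $[0,1]^{\omega_1}$. By a \emph{box} we mean a product $\prod_{\xi<\omega_1}J_\xi$ of non-empty, relatively open subintervals of $[0,1]$ with rational endpoints, all but finitely many of which equal $[0,1]$. We identify a box with its finite description. The set $\mathcal B$ of boxes then belongs to the ground model and has cardinality $\omega_1$, and inclusions and finite intersections of boxes are computed in the same way in all our models. Put
$$\mathcal N:=\{U\in\mathcal B\colon U\cap K=\emptyset\}.$$
By (W3) and Lemma \ref{L: reflection}, there is $\alpha<\omega_3$ such that $\mathcal N\in W_\alpha$ and $W_\alpha$ satisfies MA$(\omega_1)$.

Let $\mathfrak U$ be the collection of all families $\mathcal U\subseteq\mathcal B\setminus\mathcal N$ that belong to $W_\alpha$ and, ordered by inclusion, are $\sigma$-centred. By (W2), $|\mathfrak U|\leq\omega_2$. Given $\mathcal U\in\mathfrak U$, write $\mathcal U=\bigcup_n\mathcal U_n$ with each $\mathcal U_n$ centred. Any finitely many members of $\mathcal U_n$ contain a common member of $\mathcal U$, and the latter meets $K$. By compactness, in $W$ there is a point of $K$ that lies in the closure of every member of $\mathcal U_n$. So there is a countable set $D_{\mathcal U}\subseteq K$ such that
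\begin{equation}\label{Eq: D}
D_{\mathcal U}\cap\overline U\neq\emptyset\qquad(U\in\mathcal U).
\end{equation}

We show that the sets $\overline{D_{\mathcal U}}$, $\mathcal U\in\mathfrak U$, cover $K$. Fix $x\in K$. By (W1), $W=W_\alpha[H]$, where $H$ is generic for a poset that is ccc in $W_\alpha$. Choose a name $\dot x\in W_\alpha$ for $x$. Since $\mathcal N\in W_\alpha$, some $q\in H$ forces that $\dot x$ is a point of $[0,1]^{\omega_1}$ belonging to no member of $\mathcal N$. In $W_\alpha$, define
$$\mathcal U:=\{U\in\mathcal B\colon\text{some }q'\leq q\text{ forces }\dot x\in U\}.$$
Then $\mathcal U\cap\mathcal N=\emptyset$. If $U,U'\in\mathcal U$ are witnessed by compatible conditions, then $U\cap U'\in\mathcal U$. Hence $(\mathcal U,\subseteq)$ is ccc in $W_\alpha$. By MA$(\omega_1)$ in that model, it is $\sigma$-centred, so $\mathcal U\in\mathfrak U$.

If a box contains $x$, this is forced by a condition in $H$ below $q$, so the box belongs to $\mathcal U$. By \eqref{Eq: D}, $D_{\mathcal U}$ meets every closed neighbourhood of $x$. Therefore $x\in\overline{D_{\mathcal U}}$.
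\end{proof}

\begin{proof}[Proof of Theorem A]
We work in $W$. Conditions (ii) and (iii) are equivalent by Fact \ref{F: monolithic}, and (i) implies (ii) by Theorem \ref{T: Koszmider}. Assume (ii). The space $B_{X^*}$ has weight $\omega_1$, so Theorem \ref{T: cover} covers it by at most $\omega_2<\cc$ separable closed sets. These are metrisable by (ii), and Theorem \ref{T: MA} yields (i).
\end{proof}

For spaces of continuous functions, the criterion can be read off the underlying compactum.

\begin{corollary}
In $W$, if $K$ is a compact space of weight $\omega_1$, then $C(K)$ contains an overcomplete set if and only if $K$ is monolithic.
\end{corollary}

\begin{proof}
We recall the known argument showing that, under MA$(\omega_1)$, $K$ is monolithic exactly when $B_{C(K)^*}$ is. One direction holds because $K$ embeds into $B_{C(K)^*}$. Conversely, let $K$ be monolithic. Given countably many measures in $B_{C(K)^*}$, the closure $L$ of the union of their supports is ccc. It has a base of cardinality at most $\omega_1$, whose non-empty members form a $\sigma$-centred poset. Hence $L$ is separable, and so metrisable. The given measures lie in the metrisable compact set $B_{C(L)^*}$.
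\end{proof}

\section{Direct sums and subspaces}\label{S: CH}
This last section contains the proof of Theorem C. We use a tree that branches along a Cantor set at every node. The spaces $X_1$ and $X_2$ record each branching through a thin set of reals, and the two thin sets are chosen so that their sums have interior points.

Let $\Delta:=\{0,1\}^\omega$. Let $T$ be the set of sequences of elements of $\Delta$ of countable ordinal length, and let $K$ be the set of such sequences of length at most $\omega_1$. We write $|t|$ for the length of $t$, and $t\cat r$ for the extension of $t$ by $r\in\Delta$. For $t\in T$, put
$$V_t:=\{b\in K\colon t\subsetneq b\}.$$
Adjoin an isolated point $*$ to $\Delta$. We identify $b\in K$ with the point $z\in(\Delta\cup\{*\})^T$ given by $z(t)=b(|t|)$ if $b\in V_t$, and $z(t)=*$ otherwise. The points arising in this way are characterised by two closed conditions:
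\begin{itemize}
\item if $z(t)\neq*$ and $s\subsetneq t$, then $z(s)=t(|s|)$;
\item if $z(s)\neq *$ and $z(t)\neq*$, then $s$ and $t$ are comparable.
\end{itemize}
Thus $K$ is compact and the sets $V_t$ are clopen. For $\varphi\in C(\Delta)$ and $t\in T$, define $\varphi^t\in C(K)$ by
$$\varphi^t(b):=\begin{cases}\varphi(b(|t|))&\text{if }b\in V_t,\\0&\text{otherwise.}\end{cases}$$
Given a countable set $\Phi\subseteq C(\Delta)$ containing a non-zero function, let
$$X_\Phi:=\overline{\rm span}\{\varphi^t\colon\varphi\in\Phi,\ t\in T\}\subseteq C(K).$$
We have $|T|=\cc$, and distinct nodes of the same length have disjoint sets $V_t$. Hence $\dens X_\Phi=\cc$.

\begin{lemma}\label{L: dual}
Let $f\in X_\Phi^*$.
\begin{enumerate}[\rm(i)]
\item For each $\delta<\omega_1$, only countably many pairs $(\varphi,t)\in\Phi\times T$ with $|t|<\delta$ satisfy $f(\varphi^t)\neq0$.
\item There are countably many $b_i\in\Delta^{\omega_1}$ and scalars $a_i$ such that, for all sufficiently large $\delta<\omega_1$, the nodes $b_i\flag_\delta$ are distinct and
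$$f(\varphi^t)=\sum_ia_i\varphi^t(b_i)\qquad(\varphi\in\Phi,\ |t|\geq\delta).$$
\end{enumerate}
Consequently, the dual ball of $X_\Phi$ is monolithic.
\end{lemma}

\begin{proof}
Represent $f$ by a Radon measure $\mu$ on $K$, and put $m(t):=|\mu|(V_t)$. On each level of $T$, only countably many nodes have $m(t)>0$. This gives (i).

If $|t|\leq\eta$, the values of $m$ at the extensions of $t$ of length $\eta$ add up to at most $m(t)$. Hence the function $\eta\mapsto\sum_{|t|=\eta}m(t)^2$ is non-increasing on $\omega_1$, so it is constant from some $\delta_0$ on. Let $t_i$ be the nodes of length $\delta_0$ with $m(t_i)>0$. The constancy forces each $t_i$ to have, on every later level, exactly one extension $t$ with $m(t)>0$, and this extension satisfies $m(t)=m(t_i)$. These extensions form a branch $b_i\in\Delta^{\omega_1}$. Put $a_i:=\mu(V_{t_i})$.

Let $|t|=\eta\geq\delta_0$. If no $b_i$ extends $t$, then $m(t)=0$, and both sides of the formula in (ii) vanish. If $t\subseteq b_i$, then $\varphi^t$ vanishes outside $V_{t_i}$. It equals $\varphi^t(b_i)$ on $V_{b_i\flag_{\eta+1}}$, which has full $|\mu|$-measure in $V_{t_i}$. So $f(\varphi^t)=a_i\varphi^t(b_i)$, and (ii) follows.

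Finally, let $Q=(f_n)_{n<\omega}$ be an operator from $X_\Phi$ to $\ell_\infty$. We can apply (ii) to all the $f_n$ with a common list of branches $b_i$, coefficients $a_{n,i}$, and a common $\delta$. For $|t|\geq\delta$, the vector $Q\varphi^t$ is zero or a multiple of one of the countably many sequences $(a_{n,i})_n$. By (i), only countably many of the remaining vectors $Q\varphi^t$ are non-zero. So $Q$ has separable range, and Fact \ref{F: monolithic} applies.
\end{proof}

Put $R_\varphi:=\varphi(\Delta)\cup\{0\}$. We call $\Phi$ \emph{thin} if every set of the form
$$c_1R_{\varphi_1}+\dots+c_nR_{\varphi_n}\qquad(c_j\in\R,\ \varphi_j\in\Phi)$$
is nowhere dense in $\R$. The next proof adapts the diagonalisation of \cite[Theorem 3.1]{RS}, treating whole families of hyperplanes at each step.

\begin{proposition}[CH]\label{P: thin}
If $\Phi$ is thin, then $X_\Phi$ contains an overcomplete set.
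\end{proposition}

\begin{proof}
Let $f$ be a non-zero element of the dual ball. Choose $\psi\in\Phi$ and $s\in T$ with $f(\psi^s)\neq0$, and then choose $\delta>|s|$ as in Lemma \ref{L: dual}(ii). Define $a\colon\Delta^\delta\to\R$ by $a(b_i\flag_\delta):=a_i$, and $a:=0$ elsewhere. Let $F$ be the set of all $h$ in the dual ball such that, for all $\varphi\in\Phi$,
$$h(\varphi^t)=f(\varphi^t)\quad\text{if }|t|<\delta,\qquad h(\varphi^t)\in a(t\flag_\delta)R_\varphi\quad\text{if }|t|\geq\delta.$$
Then $f\in F$. We claim that the open set
$$O_F:=\Big\{x\in X_\Phi\colon\inf_{h\in F}|h(x)|>0\Big\}$$
is dense. Let $x$ be a finite linear combination of the vectors $\varphi^t$. Since $\Phi$ is thin, $\{h(x)\colon h\in F\}$ is contained in a compact, nowhere dense set $N\subseteq\R$. There are arbitrarily small $\e>0$ with $-\e f(\psi^s)\notin N$. As $h(\psi^s)=f(\psi^s)$ for all $h\in F$, we have $x+\e\psi^s\in O_F$ for such $\e$. This proves the claim.

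The set $F$ is determined by $\delta$, by $a$, and by the values $f(\varphi^t)$ with $|t|<\delta$. Only countably many of these values are non-zero, and $a$ has countable support. Hence at most $\cc=\omega_1$ sets $F$ arise as $f$ varies. List them as $(F_\xi)_{\xi<\omega_1}$, and use the Baire category theorem to choose $x_\alpha\in\bigcap_{\xi\leq\alpha}O_{F_\xi}$. A functional in $F_\xi$ does not vanish at any $x_\alpha$ with $\alpha\geq\xi$. So $\{x_\alpha\colon\alpha<\omega_1\}$ is overcomplete.
\end{proof}

The two thin sets come from the classical device of allowing binary digits only in alternating long blocks. For $k\geq1$, let $J_k$ be the set of integers in $[k!-k,(k+1)!+k]$. Put
$$A_1:=\bigcup_{k\text{ odd}}J_k,\qquad A_2:=\bigcup_{k\text{ even}}J_k,\qquad\psi_i(r):=\sum_{n\in A_i}r(n)2^{-n}\quad(r\in\Delta),$$
and $C_i:=\psi_i(\Delta)$. Note that $0\in C_i$. Since $\omega\setminus A_i$ is infinite, every non-empty fibre of $\psi_i$ is uncountable.

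\begin{lemma}\label{L: digits}
The sets $\{\psi_1\}$ and $\{\psi_2\}$ are thin. On the other hand, $c_1C_1+c_2C_2$ contains a non-degenerate interval whenever $c_1,c_2\neq0$.
\end{lemma}

\begin{proof}
Let $\nu(N):=|A_i\cap[0,N]|$. The set $C_i$ is covered by $2^{\nu(N)}$ intervals of length $2^{-N}$. So the compact set $c_1C_i+\dots+c_nC_i$ has Lebesgue measure at most $2^{n\nu(N)-N}\sum_j|c_j|$. Taking $N$ just before the beginning of a block of $A_i$, we see that $\liminf\nu(N)/N=0$. The measure is therefore zero, which gives the first assertion.

For the second, we may assume that $c_1,c_2>0$, because $-C_i$ is a translate of $C_i$. Call the numbers $c_i2^{-n}$, for $i=1,2$ and $n\in A_i$, \emph{terms}. For small $z>0$, the interval $[z/2,z)$ contains numbers $c_12^{-n}$ and $c_22^{-n'}$, where $n$ is large and $|n-n'|\leq|\log_2(c_1/c_2)|+1$. If $n\notin A_1$, then $k!\leq n\leq(k+1)!$ for a large even $k$, whence $n'\in J_k\subseteq A_2$. So there is $z_0>0$ such that $[z/2,z)$ contains a term whenever $0<z\leq z_0$.

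Given such a $z$, subtract from it a term in $[z/2,z)$. The remainder lies in $(0,z/2]$, so we can repeat the procedure. This expresses $z$ as the sum of a strictly decreasing sequence of terms. Hence $(0,z_0]\subseteq c_1C_1+c_2C_2$.
\end{proof}

Let $X_i:=X_{\{\psi_i\}}$, for $i=1,2$. The last step of the next proof, in which two independent functionals are made constant on the same uncountable set, follows the scheme of \cite[Section 5]{Kos}.

\begin{proposition}[CH]\label{P: sum}
$X_1\oplus X_2$ contains no overcomplete set.
\end{proposition}

\begin{proof}
Write $\mathbf0,\mathbf1\in\Delta$ for the constant sequences. For $s\in T$, define $\kappa^i_s\in X_i^*$ by $\kappa^i_s(x):=(x(s\cat\mathbf1)-x(s))/\psi_i(\mathbf1)$. Then $\kappa^i_s(\psi_i^t)$ equals $1$ if $t=s$, and $0$ otherwise. Checking on the generators, we obtain
\begin{equation}\label{Eq: kappa}
x(s\cat r)=x(s)+\kappa^i_s(x)\psi_i(r)\qquad(x\in X_i,\ r\in\Delta).
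\end{equation}
Moreover, each $x\in X_i$ lies in the closed span of countably many generators $\psi_i^t$. If none of these nodes $t$ extends or equals $s\cat r$, then $x$ is constant on $\{b\in K\colon b\supseteq s\cat r\}$. For given $x$ and $s$, this is the case for all but countably many $r$.

\begin{claim}\label{Cl: constant}
Let $S$ be overcomplete in $X_1\oplus X_2$, and let $s^1,s^2\in T$. There are $b^1\supseteq s^1$ and $b^2\supseteq s^2$ in $K$ such that the functional $(x,y)\mapsto x(b^1)+y(b^2)$ is constant on an uncountable subset of $S$.
\end{claim}

\begin{proof}[Proof of Claim \ref{Cl: constant}]
We build increasing sequences $(s^i_\xi)_{\xi<\omega_1}$ in $T$, with $s^i_0=s^i$ and with unions taken at limit stages, and distinct points $(x_\xi,y_\xi)\in S$. Suppose that $s^1_\xi$ and $s^2_\xi$ are given. Since $S$ meets each hyperplane in a countable set, it contains a point $(x_\xi,y_\xi)$, not used before, with
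$$\kappa^1_{s^1_\xi}(x_\xi)\neq0\qquad\text{and}\qquad\kappa^2_{s^2_\xi}(y_\xi)\neq0.$$
By \eqref{Eq: kappa} and Lemma \ref{L: digits}, there are $r^1,r^2\in\Delta$ such that $x_\xi(s^1_\xi\cat r^1)+y_\xi(s^2_\xi\cat r^2)$ is rational. This number depends only on $\psi_1(r^1)$ and $\psi_2(r^2)$, and the corresponding fibres are uncountable. We may therefore also require that $x_\xi$ be constant on the extensions of $s^1_{\xi+1}:=s^1_\xi\cat r^1$, and that $y_\xi$ be constant on the extensions of $s^2_{\xi+1}:=s^2_\xi\cat r^2$.

Let $b^i:=\bigcup_\xi s^i_\xi$. Then $x_\xi(b^1)+y_\xi(b^2)$ is rational for every $\xi<\omega_1$, so one value is attained uncountably often.
\end{proof}

Suppose that $S$ is overcomplete. Apply the claim with $s^1=\langle\mathbf1\rangle$ and $s^2=\langle\mathbf0\rangle$. We obtain a functional $f$ that is constant on an uncountable set $S'\subseteq S$. This set is again overcomplete, so we can apply the claim to $S'$, with $s^1=\langle\mathbf0\rangle$ and $s^2=\langle\mathbf1\rangle$. We obtain a functional $g$ that is constant on an uncountable set $S''\subseteq S'$.

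Now $f$ is non-zero at $(\psi_1^\emptyset,0)$ and zero at $(0,\psi_2^\emptyset)$, and the opposite holds for $g$. Thus $f$ and $g$ are linearly independent. As both are constant on $S''$, a non-zero linear combination of them vanishes on $S''$. This contradicts the overcompleteness of $S$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $Z:=X_\Phi$, where $\Phi$ consists of the characteristic functions of the clopen subsets of $\Delta$. This family is countable, and it is thin because its members have finite range. Under CH, the spaces $X_1$, $X_2$, and $Z$ have density $\omega_1$. They contain overcomplete sets by Proposition \ref{P: thin} and Lemma \ref{L: digits}. The space $X_1\oplus X_2$ contains none, by Proposition \ref{P: sum}, and its dual ball is monolithic by Lemma \ref{L: dual} and Fact \ref{F: monolithic}.

Since $\Phi$ is linearly dense in $C(\Delta)$, both $X_1$ and $X_2$ are subspaces of $Z$. For $r\in\Delta$, the assignment $\varphi^t\mapsto\varphi^{\langle r\rangle\cat t}$ extends to a linear isometry of $Z$ into itself, whose range consists of functions supported on the extensions of $\langle r\rangle$. Using two different values of $r$, we embed $Z\oplus_\infty Z$, and hence $X_1\oplus X_2$, into $Z$.
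\end{proof}

\begin{remark}
Evaluations at the branches in $\{\mathbf0,\mathbf1\}^{\omega_1}$ form a $1$-separated subset of $X_1^*$. Hence $\dens X_1^*=2^{\omega_1}$. So, under CH, the sufficient condition $\dens X^*=\omega_1$ of Russo and Somaglia is not necessary for the existence of an overcomplete set.
\end{remark}

Theorem A and Fact \ref{F: monolithic} show that the two statements below are consistent, and Theorem C shows that their negations are.

\begin{corollary}
Each of the following statements about Banach spaces of density $\omega_1$ is independent of {\rm ZFC}.
\begin{enumerate}[\rm(i)]
\item If $X$ and $Y$ contain overcomplete sets, then so does $X\oplus Y$.
\item If $X$ contains an overcomplete set, then so does every non-separable closed subspace of $X$.
\end{enumerate}
\end{corollary}

\end{document}
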